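\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\ad}{ad}

\newcommand{\eps}{\varepsilon}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}_{\theta,h}}
\def\wt{{\widetilde{\theta}}}
\def\ua{{\underline{a}}}
\def\oa{{\overline{a}}}

\begin{document}

\title{A short proof of the large deviation principle for the maximal flow through a tilted rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give i.i.d.\ random capacities to the edges of $\ZZ^2$. Rossignol and Th\'eret proved a large deviation principle of surface order for the maximal flow through a large rectangle of arbitrary orientation. We give a short proof of their theorem, starting from Harris' inequality and the existence and positivity of the time constant. The rate function is read off a closed convex cone. It is therefore convex, and its regularity follows.
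\end{abstract}

\noindent
{\it AMS subject classifications:} Primary 60K35; secondary 60F10, 82B43.

\noindent
{\it Keywords:} First passage percolation, maximal flow, large deviations, convexity.

\section{Introduction}

Think of the square lattice as a porous medium, in which the edge $e$ lets through at most $t(e)$ units of fluid per second, the variables $t(e)$ being independent with the same law. Cut a large rectangle out of this medium, at any angle to the axes, and push as much fluid as possible from one side to the opposite one. The resulting flow is typically proportional to the width of the rectangle. How unlikely is it to be smaller by a fixed fraction?

For rectangles parallel to the axes, the probability is exponentially small in the width, by the work of Grimmett and Kesten \cite{GK}; see also Chow and Zhang \cite{CZ}. Rossignol and Th\'eret treated arbitrary orientations in three papers. They studied a subadditive variant $\tau$ of the flow in \cite{RT1}, obtained the law of large numbers for the flow itself in \cite{RT2}, and built on both to prove a large deviation principle in \cite{RT}. Their rate function is an infimum, over the possible directions of a cut, of the rate functions of $\tau$. Later, Dembin and Th\'eret \cite{DT} obtained a large deviation principle for general domains in any dimension, using geometric measure theory. It concerns bounded capacities and dilations of a fixed domain, so it does not contain the theorem of \cite{RT}.

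Our purpose is to give a simpler proof of that theorem. By planar duality a cut is a path, so the problem is about passage times $T(0,z)$. Consider the triples $(z,s,c)$ such that $T(0,z)\leq s$ with probability at least $e^{-c}$. They form an additive semigroup. The closed cone they generate is the epigraph of a function $J(x,s)$ which is, by its very definition, jointly convex and lower semi-continuous. Below the typical value of the flow, the rate function is the minimum of $J(x,s)$ for $x$ in a segment, hence is convex too. This observation replaces the triangle inequality, the study of the dependence on the angle and the long continuity proof of \cite{RT}. A single chain of short paths then replaces the three constructions with nested cylinders. It also gives the upper large deviation estimate, whose proof is only outlined in \cite{RT}. Finally, a short direct argument shows that $J$ is positive below the time constant. We thus use no result of \cite{RT2} or \cite{RT}, and we take from \cite{RT1} only the definition of two limits that appear in the statement.

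Several ingredients have earlier sources. Kesten \cite[Theorem 5.2]{Kesten} constructed the lower tail rate function of $T$ along an axis. Verges \cite[Theorem 1.1]{Verges} did so in all directions, and showed that it is jointly convex, homogeneous, and positive below the time constant. Our Lemmas \ref{lem:J} and \ref{lem:pos} are versions of these facts, which we prove from scratch. The proof of the second combines a coarse graining in the spirit of \cite{GK,Kesten} with Hammersley's argument for exponential decay in percolation \cite{Hammersley}. The union bound over the endpoints of a cut, the gluing by positive correlation and the passage from tail estimates to the large deviation principle are as in \cite{RT}. The use of parallel strips for upper deviations is classical, see \cite{GK,CZ,Theret}.

Section \ref{sec:notations} contains the definitions and statements. The lower tail is estimated in section \ref{sec:lower}, and the large deviation principle is deduced in section \ref{sec:LDP}.

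\section{Notations, background and main results}
\label{sec:notations}

\subsection{Maximal flows in a rectangle}

The edges of the square lattice carry i.i.d.\ capacities $t(e)\geq 0$ with distribution function $F$. We put $m=\EE[t(e)]$, $\delta=\inf\{s \,|\, F(s)>0\}$, and $V(E)=\sum_{e\in E}t(e)$ for a set of edges $E$. In a finite graph, a \emph{cut} between two sets of vertices is a set of edges meeting every path from one to the other. By the max-flow min-cut theorem, the \emph{maximal flow} between the two sets is the minimum of $V(E)$ over all cuts $E$. This may serve as a definition.

Fix a closed segment $A$ of length $l(A)>0$ and a function $h:\NN\to\RR^+$. Let $v=(\cos\theta,\sin\theta)$ be orthogonal to $A$, and let $v^\bot=v^\bot(\theta)=(\sin\theta,-\cos\theta)$. Put $L_n=nl(A)$. Writing a point of the plane as $o_n+\xi v^\bot+\zeta v$, where $o_n$ is the middle of $nA$, we consider the rectangle
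$$R_n=\{|\xi|\leq L_n/2,\ |\zeta|\leq h(n)\}$$
and the subgraph of the lattice that it induces. Its sides $\zeta=\pm h(n)$ are called upper and lower, and its lateral sides $\xi=\mp L_n/2$ left and right. The \emph{top} (resp.\ the \emph{bottom}) is the set of vertices of $R_n$ joined to a vertex outside $R_n$ by an edge that meets the upper (resp.\ lower) side. The object of study is
$$\phi_n=\phi(nA,h(n))=\text{the maximal flow in $R_n$ between the top and the bottom.}$$
Among the vertices of $R_n$ having a neighbour outside $R_n$, consider those with $\zeta>0$ and those with $\zeta<0$. The maximal flow in $R_n$ between these two sets is denoted by $\tau_n$. We always take $n$ so large that $L_n,h(n)\geq 10$.

\subsection{Duality}

Each edge of the dual lattice crosses one edge of the original lattice and inherits its capacity. The \emph{weight} of a dual path is the sum of the capacities along it. We need the following form of planar duality.

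\begin{lem}
\label{lem:dual}
\emph{(i)} Every dual path from $\{\xi\leq -L_n/2\}$ to $\{\xi\geq L_n/2\}$ that stays in $\{|\zeta|<h(n)-1\}$ has weight at least $\phi_n$.

\emph{(ii)} Some dual path of weight at most $\phi_n$ starts within distance $3$ of the left side of $R_n$ and ends within distance $3$ of its right side.
\end{lem}

\begin{proof}
(i) A path from the top to the bottom, extended by two segments of length at most $1$, joins the upper and lower sides inside $R_n$. So it meets the dual path, and not on the added segments. Hence the edges of $R_n$ crossed by the dual path form a cut.

(ii) Let $E$ be a cut with $V(E)=\phi_n$. Colour black the vertices of $R_n$ connected to the top inside $R_n$ without using $E$, and the vertices outside $R_n$ with $\zeta>0$. Colour the others white. The dual edges that separate the two colours form a graph with even degrees, which far from $R_n$ is a staircase along the line $\zeta=0$. Removing two remote tails of this staircase leaves a finite graph with exactly two vertices of odd degree, and these must be joined by a self-avoiding path. Extract from it a subpath going from $\{\xi\leq -L_n/2+2\}$ to $\{\xi\geq L_n/2-2\}$ inside $\{|\xi|<L_n/2-1\}$. The edges crossed by this subpath are bicoloured and lie in $\{|\xi|<L_n/2\}$. Since the top is black and the bottom is white, they lie in $R_n$, and therefore belong to $E$. This subpath has the required properties.
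\end{proof}

From now on we shift the origin so that $\ZZ^2$ is the set of \emph{dual} vertices. We write $T(p,q)$ for the infimum of the weights of the dual paths from $p$ to $q$, and similarly when $p$ or $q$ is replaced by a set. Integer parts of vectors are taken coordinatewise.

\subsection{Background}

We keep the labels given to the hypotheses in \cite{RT}.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
\multicolumn{1}{|c|}{Capacities} & \multicolumn{1}{c|}{Height}\\
\hline
$\mathbf{(F1)}\quad F(0)<1/2$ & $\mathbf{(H1)}\quad h(n)\to\infty$\\
$\mathbf{(F2)}\quad m<\infty$ & $\mathbf{(H2)}\quad (\log h(n))/n\to 0$\\
$\mathbf{(F4)}\quad \EE[e^{\gamma t(e)}]<\infty$ for some $\gamma>0$ & $\mathbf{(H3)}\quad h(n)/n\to\infty$\\
\hline
\end{tabular}
\end{center}
\emph{Hypotheses $\mathbf{(F1)}$, $\mathbf{(F2)}$, $\mathbf{(H1)}$ and $\mathbf{(H2)}$ are in force throughout the paper.}

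Besides the weak law of large numbers and Cram\'er's bound for i.i.d.\ sums, we use two classical results. The first is Harris' inequality \cite{Harris}: events that are decreasing in the capacities are positively correlated. The second is the existence and positivity of the time constant (see \cite[Theorems 2.18 and 6.1]{Kesten} or \cite[section 2.1]{ADH}): there is a norm $\mu$ on $\RR^2$ such that, for all $x\in\RR^2$,
\begin{equation}
\label{eq:mu}
\lim_{k\to\infty}\frac{T(0,\lfloor kx\rfloor)}{k}=\mu(x)\quad\text{in }L^1,\qquad\text{and}\qquad \mu(x)\leq m\|x\|_1 .
\end{equation}

The statements involve two quantities defined in \cite{RT1}, namely
\begin{equation}
\label{eq:nuI}
\nu_\theta=\lim_{n\to\infty}\frac{\EE[\tau_n]}{L_n},\qquad
\I_\theta(\lambda)=\lim_{n\to\infty}\frac{-1}{L_n}\log\PP\left[\tau_n\leq\Big(\lambda-\frac1{\sqrt n}\Big)L_n\right]\quad(\lambda\geq0).
\end{equation}
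These limits exist, do not depend on $h$, and depend on $A$ only through its direction. We denote by $\I_\theta(\lambda^+)$ the right limit of $\I_\theta$ at $\lambda$.

\subsection{Main results}

Let $a_n=2h(n)/L_n$ and $\D_n=[\theta-\arctan a_n,\theta+\arctan a_n]$. Let $\overline\D$ and $\underline\D$ be the upper and lower limits of the sets $\D_n$. For $\D=\overline\D$ or $\underline\D$, with closure $\ad(\D)$, put
$$\eta(\D)=\inf_{\wt\in\D}\frac{\nu_\wt}{\cos(\wt-\theta)},\qquad
\delta(\D)=\delta\inf_{\wt\in\D}\frac{|\cos\wt|+|\sin\wt|}{\cos(\wt-\theta)},$$
$$K(\D,\lambda)=\inf_{\wt\in\ad(\D)}\frac{\I_\wt\big(\lambda\cos(\wt-\theta)^+\big)}{\cos(\wt-\theta)},$$
where, as in \cite{RT}, the last quotient is $+\infty$ when $\wt=\theta\pm\pi/2$. We set $\eta_{\theta,h}=\eta(\overline\D)$ and $\delta_{\theta,h}=\delta(\overline\D)$. The two remaining hypotheses, both satisfied when $a_n$ converges in $[0,+\infty]$, are
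$$\mathbf{(FH1)}\quad \eta(\overline\D)=\eta(\underline\D),\qquad\qquad
\mathbf{(FH2)}\quad K(\overline\D,\lambda)=K(\underline\D,\lambda)\ \text{ for all }\lambda\geq0 .$$

\begin{thm}[Lower large deviations]
\label{thm:LD}
Assume $\mathbf{(F1)}$, $\mathbf{(F2)}$, $\mathbf{(H1)}$ and $\mathbf{(H2)}$. For every $\eps>0$ there are constants $C_1(F,A,h,\eps)$ and $C_2(F,\eps)>0$ such that
$$\PP\big[\phi_n\leq(\eta_{\theta,h}-\eps)L_n\big]\leq C_1e^{-C_2L_n}.$$
If $\mathbf{(FH1)}$ holds, then $\phi_n/L_n$ converges to $\eta_{\theta,h}$ in $L^1$.
\end{thm}

\begin{thm}[Large deviation principle]
\label{thm:LDP}
Assume $\mathbf{(F1)}$, $\mathbf{(F2)}$, $\mathbf{(H1)}$, $\mathbf{(H2)}$, $\mathbf{(FH2)}$, and either $\mathbf{(F4)}$ or $\liminf h(n)/n>0$. Then $(\phi_n/L_n)$ satisfies a large deviation principle on $\RR^+$, with speed $L_n$ and good rate function
$$\K(\lambda)=\begin{cases}K(\overline\D,\lambda)&\text{if }\lambda\leq\eta_{\theta,h},\\ +\infty&\text{if }\lambda>\eta_{\theta,h}.\end{cases}$$
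This function is convex, infinite outside $[\delta_{\theta,h},\eta_{\theta,h}]$, finite on $]\delta_{\theta,h},\eta_{\theta,h}]$, and vanishes exactly at $\eta_{\theta,h}$. Its restriction to $[0,\eta_{\theta,h}]$ is right continuous, and continuous except possibly at $\delta_{\theta,h}$. If $\K(\lambda)<\infty$ and $\lambda'<\lambda$, then $\K(\lambda')>\K(\lambda)$.
\end{thm}

\subsection{Comments on the hypotheses}

These are Theorems 2.8 and 2.9 of \cite{RT}, with small improvements that cost nothing. The constant $C_2$ does not depend on $\theta$ or $h$, and the exponential bound does not require $\mathbf{(FH1)}$. In Theorem \ref{thm:LDP}, the condition $\liminf h(n)/n>0$ replaces the stronger $\mathbf{(H3)}$, hypothesis $\mathbf{(FH1)}$ is omitted because it follows from $\mathbf{(FH2)}$, and convexity is added to the conclusion.

\section{Lower large deviations}
\label{sec:lower}

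\subsection{A convex cone}

Let
$$S=\big\{(z,s,c)\in\ZZ^2\times\RR\times\RR \ \big|\ \PP[T(0,z)\leq s]\geq e^{-c}\big\}.$$
Since $T(0,z+z')\leq T(0,z)+T(z,z+z')$, Harris' inequality gives $S+S\subset S$. So $\bigcup_{k\geq1}S/k$ is stable under addition and under multiplication by positive rationals, and its closure $\CC$ is a closed convex cone. Like $S$, this cone is stable under increasing $s$ or $c$. It is therefore the epigraph of the function
$$J(x,s)=\inf\{c \,|\, (x,s,c)\in\CC\}\in[0,+\infty],\qquad (x,s)\in\RR^2\times\RR ,$$
and \emph{$J$ is convex, lower semi-continuous, positively homogeneous, and non-increasing in $s$}.

\begin{lem}
\label{lem:J}
For all $z\in\ZZ^2$, $x\in\RR^2$ and $s\in\RR$:

\emph{(i)} $\PP[T(0,z)\leq s]\leq e^{-J(z,s)}$;

\emph{(ii)} $J(x,s)$ is infinite if $s<\delta\|x\|_1$, and finite if $s>\delta\|x\|_1$;

\emph{(iii)} $J(x,\mu(x))=0$.
\end{lem}

\begin{proof}
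Point (i) is the inclusion $S\subset\CC$. The inequality $s\geq\delta\|z\|_1$ holds on $S$, hence on $\CC$. If $\delta'>\delta$, a path with $\|z\|_1$ edges shows that $(z,\delta'\|z\|_1,-\|z\|_1\log F(\delta'))\in S$, so this triple lies in $\CC$ for every real vector $z$. This proves (ii). If $s>\mu(x)$, then $(\lfloor kx\rfloor,ks,\log 2)\in S$ for large $k$ by \eqref{eq:mu}. Thus $(x,s,0)\in\CC$, and (iii) follows.
\end{proof}

\subsection{Positivity}

\begin{lem}
\label{lem:pos}
For every $\eps\in\,]0,1[$ there is an integer $k=k(F,\eps)\geq1$ such that, for all $(x,s)$,
$$kJ(x,s)\geq(1-\eps)\mu(x)-s .$$
\end{lem}

\begin{proof}
Let $M>0$ and $b=M+2m$. Tile the plane with the squares $Q_i=ki+[0,k]^2$, $i\in\ZZ^2$, and put
$$B=\bigcup_{\mu(i)\leq M}Q_i,\qquad \Delta=\{i \,|\, \mu(i)>M,\ Q_i\cap B\neq\emptyset\},\qquad \sigma=T(Q_0,\partial B).$$
We have $\mu\leq kb$ on $B$ and $\mu\leq b$ on $\Delta$. The set $\Delta$ does not depend on $k$, and has $O(M^2)$ elements because $\mu$ is a norm. A path from $Q_0$ to $\partial B$ meets the circuit $\partial Q_0$ and a circuit $\partial Q_i$ with $i\in\Delta$, so
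$$\sigma\geq\min_{i\in\Delta}\big(T(0,ki)-V(\partial Q_0)-V(\partial Q_i)\big).$$
Divided by $k$, the right-hand side converges in probability to $\min_\Delta\mu-8m$ as $k\to\infty$. Hence $\limsup_k\EE[e^{-\sigma/k}]\leq e^{8m-M}$. We may thus fix $M$, and then $k$, so large that
\begin{equation}
\label{eq:finite}
\card(\Delta)\,\EE[e^{-\sigma/k}]\leq e^{-(1-\eps)b}.
\end{equation}

Let $g(z)=\EE[e^{-T(Q_0,z)/k}]$ for $z\in\ZZ^2$, and suppose that $\mu(z)>kb$, so that $z\notin B$. Cutting a path at its first and last visits to $\partial B$ gives $T(Q_0,z)\geq\sigma+\sigma'$, where $\sigma'$ is the passage time from $\partial B$ to $z$ using no edge contained in $B$. As $\sigma$ depends only on the edges contained in $B$, it is independent of $\sigma'$. Moreover $\sigma'\geq\min_{i\in\Delta}T(Q_i,z)$. By \eqref{eq:finite},
$$g(z)\leq\EE[e^{-\sigma/k}]\sum_{i\in\Delta}g(z-ki)\leq e^{-(1-\eps)b}\max_{i\in\Delta}g(z-ki).$$
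Since $\mu(z-ki)\geq\mu(z)-kb$, this can be iterated at least $\mu(z)/(kb)-1$ times. As $g\leq1$, we get $g(z)\leq e^{b-(1-\eps)\mu(z)/k}$ for all $z$. By Markov's inequality $\PP[T(0,z)\leq s]\leq e^{s/k}g(z)$, so every $(z,s,c)\in S$ satisfies
$$kc\geq(1-\eps)\mu(z)-s-kb.$$
Applying this to large multiples of $(z,s,c)$ removes the term $kb$. The inequality then extends to $\CC$.
\end{proof}

In particular, $J(\cdot,s)$ has compact level sets, and $J(x,s)=0$ if and only if $s\geq\mu(x)$. For $a\in[0,+\infty]$ we introduce the closed convex set $X_a=\{v^\bot+uv \,|\, u\in\RR,\ |u|\leq a\}$ and the quantities
$$K_a(\lambda)=\min_{x\in X_a}J(x,\lambda),\qquad \eta_a=\min_{x\in X_a}\mu(x),\qquad \delta_a=\delta\min_{x\in X_a}\|x\|_1 .$$
They will be used with $a$ equal to $\ua=\liminf a_n$ or $\oa=\limsup a_n$.

\subsection{Upper bound}

\begin{prop}
\label{prop:up}
For all $\lambda\in\RR$, $\displaystyle\ \limsup_{n\to\infty}\frac1{L_n}\log\PP[\phi_n\leq\lambda L_n]\leq-K_\oa(\lambda)$.
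\end{prop}

\begin{proof}
There are $O(h(n)^2)$ possible pairs of endpoints for the path of Lemma \ref{lem:dual} (ii). By a union bound, Lemma \ref{lem:J} (i) and homogeneity,
$$\PP[\phi_n\leq\lambda L_n]\leq O(h(n)^2)\,e^{-L_nJ(x_n,\lambda)}$$
for some $x_n$ within distance $6/L_n$ of $X_{a_n}$. Along any subsequence on which $J(x_n,\lambda)$ is bounded, $(x_n)$ has a limit point, and this point lies in $X_\oa$. Lower semi-continuity gives $\liminf J(x_n,\lambda)\geq K_\oa(\lambda)$, and we conclude by $\mathbf{(H2)}$.
\end{proof}

\subsection{Main construction}

Let $X'=X_0\cup\bigcup_{a<\ua}X_a$, a dense subset of $X_\ua$. Given $x\in X'$, we shall cross $R_n$ by steps close to $kx$. Let $T_\rho$ be the passage time over paths with at most $\rho$ edges, and put
$$W_{k,\rho}=\max\big\{T_\rho(0,w) \,\big|\, w\in\lfloor kx\rfloor+\{0,1\}^2\big\}.$$
We only consider integers $k\geq1$ and $\rho\geq\|\lfloor kx\rfloor\|_1+2$. Then $W_{k,\rho}$ is a non-decreasing function of the capacities within distance $\rho$ of the origin, and is bounded by their sum. As $\rho\to\infty$ it decreases to the variable $W_{k,\infty}$ defined with $T$ in place of $T_\rho$. For any $z\in\ZZ^2$,
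\begin{equation}
\label{eq:W}
W_{k,\infty}\leq T(0,z)+Y,\qquad \EE[Y]\leq m\big(\|z-\lfloor kx\rfloor\|_1+4\big),
\end{equation}
where $Y$ is the total capacity of a fixed path of minimal length from $z$ to $\lfloor kx\rfloor$ and of the four sides of the square $\lfloor kx\rfloor+[0,1]^2$. Taking $z=\lfloor kx\rfloor$, and using \eqref{eq:mu} and dominated convergence, we see that
\begin{equation}
\label{eq:mean}
\text{for every $s>\eta_\ua$, one can choose $x\in X'$, $k$ and $\rho<\infty$ with $\EE[W_{k,\rho}]<ks$.}
\end{equation}

\begin{lem}
\label{lem:chain}
Fix $x\in X'$, $k$ and $\rho<\infty$. Let $N=\lceil(L_n+4)/k\rceil$ and $r=2\rho+5$. There is $\beta>0$ such that, for large $n$, $\phi_n$ is bounded above by each of at least $\beta h(n)$ independent sums of the form $W^0+\dots+W^{N-1}$. In each sum, the $W^i$ are lattice translates of $W_{k,\rho}$, and those with indices in a given class modulo $r$ are independent.
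\end{lem}

\begin{proof}
Write $x=v^\bot+uv$. Since $u=0$ or $|u|<\ua$, there is $\gamma>0$ such that $|u|L_n/2\leq(1-2\gamma)h(n)$ for large $n$. For $d\in[0,\gamma h(n)]$, consider the points
$$y_i=o_n+dv+(ik-L_n/2-2)\,x,\qquad 0\leq i\leq N,$$
and let $W^i$ be the translate of $W_{k,\rho}$ by $\lfloor y_i\rfloor$. As $\lfloor y_{i+1}\rfloor-\lfloor y_i\rfloor\in\lfloor kx\rfloor+\{0,1\}^2$, there is a path from $\lfloor y_i\rfloor$ to $\lfloor y_{i+1}\rfloor$ with at most $\rho$ edges and weight at most $W^i$. Put end to end, these paths go from $\{\xi\leq-L_n/2\}$ to $\{\xi\geq L_n/2\}$, and $|\zeta|\leq(1-\gamma)h(n)+O(1)$ along them. By $\mathbf{(H1)}$ and Lemma \ref{lem:dual} (i), $\phi_n\leq\sum_{i<N}W^i$ for large $n$ and all such $d$.

The variable $W^i$ depends only on the edges in the disc of centre $y_i$ and radius $\rho+2$. Two of these discs are disjoint if they have the same $d$ and their indices differ by at least $r$, or if their values of $d$ differ by at least $r\|x\|_2$. It remains to let $d$ run over the multiples of $r\|x\|_2$ in $[0,\gamma h(n)]$.
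\end{proof}

\subsection{Lower bound}

\begin{prop}
\label{prop:low}
For all $s>\lambda\geq0$, $\displaystyle\ \liminf_{n\to\infty}\frac1{L_n}\log\PP[\phi_n\leq sL_n]\geq-K_\ua(\lambda)$.
\end{prop}

\begin{proof}
We may suppose $K_\ua(\lambda)$ finite. Let $c>K_\ua(\lambda)=J(y,\lambda)$, where $y\in X_\ua$. Choose $x\in X'$ and $s'$ such that $\lambda':=\lambda+\mu(x-y)<s'<s$. The cone $\CC$ contains $(y,\lambda,K_\ua(\lambda))$ and, by Lemma \ref{lem:J} (iii), $(x-y,\mu(x-y),0)$. So it contains their sum:
$$(x,\lambda',K_\ua(\lambda))=\lim_{j\to\infty}(z_j,s_j,c_j)/k_j\qquad\text{with }(z_j,s_j,c_j)\in S.$$
Passing to multiples, we may assume that $k_j\to\infty$. Apply \eqref{eq:W} with $k=k_j$ and $z=z_j$, so that $\EE[Y]=o(k_j)$. The inequalities of Harris and Markov give
$$\PP\big[W_{k_j,\infty}\leq s_j+2\EE[Y]\big]\geq e^{-c_j}/2 .$$
Hence $\PP[W_{k,\infty}<ks']>e^{-kc}$ for some $k$, and then $\PP[W_{k,\rho}<ks']>e^{-kc}$ for some finite $\rho$. Harris' inequality, applied to the terms of one of the sums of Lemma \ref{lem:chain}, yields $\PP[\phi_n\leq Nks']\geq e^{-Nkc}$. Since $Nk/L_n\to1$ and $c>K_\ua(\lambda)$ is arbitrary, the result follows.
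\end{proof}

\subsection{Identification of the constants and proof of Theorem \ref{thm:LD}}

We first prove the theorem with $\eta_\oa$ and $\eta_\ua$ in place of $\eta(\overline\D)$ and $\eta(\underline\D)$. Given $\eps>0$, let $k$ be the integer that Lemma \ref{lem:pos} associates with $\min(1/2,\eps/(4m))$. Since $\eta_\oa\leq\mu(v^\bot)\leq2m$, we have $K_\oa(\eta_\oa-\eps)\geq\eps/(2k)$. Proposition \ref{prop:up} gives the exponential bound with $C_2=\eps/(4k)$. In particular $\EE[(\eta_\oa-\phi_n/L_n)_+]\to0$. On the other hand, \eqref{eq:mean} and Lemma \ref{lem:chain} give $\limsup\EE[\phi_n]/L_n\leq\eta_\ua$. If $\eta_\ua=\eta_\oa$, these two facts imply that $\phi_n/L_n\to\eta_\oa$ in $L^1$.

The next lemma completes the proof.

\begin{lem}
\label{lem:ident}
We have $\eta(\overline\D)=\eta_\oa$, $\delta(\overline\D)=\delta_\oa$ and $K(\overline\D,\lambda)=K_\oa(\lambda)$ for all $\lambda\geq0$. The same holds for $\underline\D$ and $\ua$.
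\end{lem}

\begin{proof}
We compute the limits \eqref{eq:nuI} with the height function $\sqrt n$, for which $\ua=\oa=0$. A cut for $\tau_n$ is a cut for $\phi_n$. A cut for $\phi_n$ becomes a cut for $\tau_n$ when we add the edges having an endpoint within distance $1$ of a lateral side. If $Y_n$ is the total capacity of these edges, then
$$\phi_n\leq\tau_n\leq\phi_n+Y_n,\qquad \EE[Y_n]=O(\sqrt n).$$
The $L^1$ convergence just proved shows that $\nu_\theta=\mu(v^\bot)$. For $0\leq\lambda<s'<s$ and $n$ large, the inequalities of Harris and Markov give
$$\tfrac12\,\PP[\phi_n\leq s'L_n]\leq\PP\big[\tau_n\leq(s-1/\sqrt n)L_n\big]\leq\PP[\phi_n\leq sL_n].$$
By Propositions \ref{prop:up} and \ref{prop:low}, $J(v^\bot,s)\leq\I_\theta(s)\leq J(v^\bot,\lambda)$. Letting $s\downarrow\lambda$, we get $\I_\theta(\lambda^+)=J(v^\bot,\lambda)$ by lower semi-continuity.

These identities hold for every angle. For $|\wt-\theta|<\pi/2$, the vector
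$$x=\frac{v^\bot(\wt)}{\cos(\wt-\theta)}=v^\bot+\tan(\wt-\theta)\,v$$
thus satisfies, by homogeneity,
$$\mu(x)=\frac{\nu_\wt}{\cos(\wt-\theta)},\qquad
\|x\|_1=\frac{|\cos\wt|+|\sin\wt|}{\cos(\wt-\theta)},\qquad
J(x,\lambda)=\frac{\I_\wt\big(\lambda\cos(\wt-\theta)^+\big)}{\cos(\wt-\theta)}.$$
Return to the original $h$. Then $\ad(\overline\D)=[\theta-\arctan\oa,\theta+\arctan\oa]$, so $x$ runs over $X_\oa$ when $\wt$ runs over $\ad(\overline\D)\smallsetminus\{\theta\pm\pi/2\}$. The infima of the continuous functions $\mu$ and $\|\cdot\|_1$ are not affected by taking the closure. The argument for $\underline\D$ is identical.
\end{proof}

\section{Large deviation principle}
\label{sec:LDP}

In this section the hypotheses are those of Theorem \ref{thm:LDP}.

\subsection{Properties of $\K$}

Let $a\in[0,+\infty]$. The function $K_a$ is non-increasing. It is convex because $J$ is jointly convex and $X_a$ is convex. By Lemmas \ref{lem:J} and \ref{lem:pos}, it is infinite on $]-\infty,\delta_a[$, finite on $]\delta_a,+\infty[$, and vanishes exactly on $[\eta_a,+\infty[$. For $\Lambda,c\in\RR^+$, the set $\{\lambda\leq\Lambda \,|\, K_a(\lambda)\leq c\}$ is the projection of
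$$\{(x,\lambda)\in X_a\times[0,\Lambda] \,|\, J(x,\lambda)\leq c\},$$
which is compact by Lemma \ref{lem:pos}. So $K_a$ is lower semi-continuous and, being non-increasing, right continuous. By convexity it is continuous on $]\delta_a,+\infty[$. Finally,
\begin{equation}
\label{eq:strict}
K_a(\lambda)<K_a(\lambda')\qquad\text{whenever }\lambda'<\lambda\leq\eta_a\text{ and }K_a(\lambda)<\infty .
\end{equation}
Indeed $K_a(\lambda')>0$, and if it is finite, convexity gives $K_a(\lambda)\leq\frac{\eta_a-\lambda}{\eta_a-\lambda'}K_a(\lambda')$.

By Lemma \ref{lem:ident}, $\K$ is equal to $K_\oa$ on $[0,\eta_\oa]$ and is infinite beyond. It is therefore a good rate function with all the announced properties. Hypothesis $\mathbf{(FH2)}$ says that $K_\ua=K_\oa$. This forces $\delta_\ua=\delta_\oa$ and $\eta_\ua=\eta_\oa$, the latter being $\mathbf{(FH1)}$. We write $K=K_\oa$ and $\eta=\eta_\oa$.

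\subsection{Lower bound}

Let $\K(\lambda)<\infty$, so that $\lambda\leq\eta$, and let $\eps>0$. We have
$$\PP\big[|\phi_n/L_n-\lambda|\leq\eps\big]\geq\PP[\phi_n\leq(\lambda+\eps)L_n]-\PP[\phi_n\leq(\lambda-\eps)L_n].$$
By Proposition \ref{prop:low}, the first term on the right is at least $e^{-(K(\lambda)+o(1))L_n}$. By Proposition \ref{prop:up} and \eqref{eq:strict}, the second is negligible in comparison. Hence, for every open subset $\mathcal O$ of $\RR^+$,
$$\liminf_{n\to\infty}\frac1{L_n}\log\PP[\phi_n/L_n\in\mathcal O]\geq-\inf_{\mathcal O}\K .$$

\subsection{Upper bound}

\begin{lem}
\label{lem:upper}
For all $s>\eta$, $\displaystyle\ \lim_{n\to\infty}\frac1{L_n}\log\PP[\phi_n\geq sL_n]=-\infty$.
\end{lem}

\begin{proof}
Let $\eta<s'<s$. By \eqref{eq:mean}, choose $x$, $k$ and $\rho$ with $\EE[W_{k,\rho}]<ks'$. If $n$ is large and $\phi_n\geq sL_n$, all the sums of Lemma \ref{lem:chain} exceed $Nks'$. For a given sum, this requires that in one of the $r$ classes of indices, the average of the $W^i$ exceeds $ks'$. Each class consists of at least $\lfloor N/r\rfloor$ independent copies of $W_{k,\rho}$. By the weak law of large numbers, this event has probability at most some $\pi_n\to0$, the same for all the sums. Under $\mathbf{(F4)}$, $W_{k,\rho}$ has an exponential moment, and Cram\'er's bound allows $\pi_n=e^{-cn}$ for some $c>0$ and all large $n$. The sums being independent,
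$$\frac1n\log\PP[\phi_n\geq sL_n]\leq\beta\,\frac{h(n)}n\log\pi_n .$$
If $\liminf h(n)/n>0$, the right-hand side tends to $-\infty$. Under $\mathbf{(F4)}$ it equals $-\beta c\,h(n)$, which tends to $-\infty$ by $\mathbf{(H1)}$.
\end{proof}

It remains to prove, for every closed subset $\F$ of $\RR^+$, that
$$\limsup_{n\to\infty}\frac1{L_n}\log\PP[\phi_n/L_n\in\F]\leq-\inf_\F\K .$$
If $\eta\in\F$, the right-hand side is zero. Otherwise, the part of $\F$ above $\eta$ lies in $[s,+\infty[$ for some $s>\eta$, and Lemma \ref{lem:upper} allows us to discard it. The part below $\eta$, if it is not empty, has a largest element $\lambda$, and Proposition \ref{prop:up} bounds the left-hand side by $-\K(\lambda)\leq-\inf_\F\K$. This completes the proof of Theorem \ref{thm:LDP}.

\end{document}
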